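# A short proof of the linearization theorem for incompressible pure traction problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mainini and Percivale proved that, for strictly compatible loads, the pure traction problem of incompressible finite elasticity converges to that of incompressible linear elasticity. We give a short proof of the full theorem. Its only non-textbook ingredient is the geometric rigidity estimate, which the earlier proofs also use. It needs no extension theorem for divergence-free fields, no quantitative flow estimates, no diagonal recovery sequence, and no separate use of Korn's inequality. A short additional argument shows that the strains converge strongly.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded, open, connected Lipschitz set, and let $1<p\le2$. Matrices carry the Euclidean norm, and $K$ always denotes a constant skew-symmetric matrix. Write
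$$
e(v)=\operatorname{sym}\nabla v,\qquad d(F)=\operatorname{dist}(F,SO(3)),\qquad \gamma(t)=\min\{t^2,t^p\}.
$$

The stored energy $W:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ is Lebesgue $\times$ Borel measurable and satisfies the following for a.e. $x$.

- **(W0)** $W(x,F)=\infty$ if $\det F\ne1$.
- **(W1)** $W(x,RF)=W(x,F)$ for all $R\in SO(3)$ and all $F$.
- **(W2)** $W(x,I)=0$.
- **(W3)** $\widehat W(x,F):=W(x,(\det F)^{-1/3}F)$ is $C^2$ in $F$ on a fixed neighbourhood of $SO(3)$. Its Hessian has a modulus of continuity independent of $x$, and $|D^2\widehat W(x,I)|\le C$.
- **(W4)** $W(x,F)\ge c\,\gamma(d(F))$ for all $F$, with $c>0$.

In [MP1], (W4) is written with the function $g_p$ equal to $t^2$ for $t\le1$ and to $\frac2p(t^p-1)+1$ for $t\ge1$. This is the same condition, because $\gamma\le g_p\le2\gamma$.

The load is
$$
L(v)=\int_\Omega f\cdot v\,dx+\int_{\partial\Omega}g\cdot v\,d\mathcal H^2,\qquad f\in L^{\frac{3p}{4p-3}}(\Omega),\quad g\in L^{\frac{2p}{3p-3}}(\partial\Omega).
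$$
By the Sobolev and trace embeddings, $L$ is a bounded linear functional on $W^{1,p}=W^{1,p}(\Omega;\mathbb R^3)$. We use nothing else about its form. We assume:

- **(L1)** $L(v)=0$ whenever $e(v)=0$.
- **(L2)** $L(K^2x)<0$ for every $K\neq0$.

Put $Q(x,A)=\frac12D^2\widehat W(x,I)[A,A]$. Let $Q^I(x,A)$ equal $Q(x,A)$ if $\operatorname{tr}A=0$, and $+\infty$ otherwise. For $0<h<1$ and $v\in W^{1,p}$ define
$$
\mathcal F_h(v)=\frac1{h^2}\int_\Omega W(x,I+h\nabla v)\,dx-L(v),\qquad m_h=\inf_{W^{1,p}}\mathcal F_h .
$$
For $v\in H^1$ define
$$
\mathcal E(v)=\int_\Omega Q^I(x,e(v))\,dx-L(v),\qquad
\mathcal F(v)=\inf_K\int_\Omega Q^I\big(x,e(v)-\tfrac12K^2\big)\,dx-L(v),
$$
and set $\mathcal E=\mathcal F=+\infty$ on $W^{1,p}\setminus H^1$.

**Theorem 1** (Mainini–Percivale [MP1, Theorem 2.1]). *Each $m_h$ is finite. Suppose that $h_j\to0$ and that $v_j\in W^{1,p}$ satisfy $\mathcal F_{h_j}(v_j)-m_{h_j}\to0$. Then there is $v_*\in H^1$ such that, along a subsequence,*
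$$
e(v_j)\rightharpoonup e(v_*)\quad\text{weakly in }L^p,
$$
*and*
$$
\lim_j\mathcal F_{h_j}(v_j)=\lim_j m_{h_j}=\mathcal F(v_*)=\mathcal E(v_*)=\min_{W^{1,p}}\mathcal F=\min_{W^{1,p}}\mathcal E .
$$

## 2. Earlier proofs and what is new

Variational linearization goes back to Dal Maso, Negri and Percivale [DNP]. The growth condition (W4) was treated in [ADD], and compressible pure traction problems in [MPT].

The proof of Theorem 1 in [MP1] uses ten lemmas. Compactness is proved by contradiction, with three cases according to the size of $h_j\|e(v_j)\|_p$. The lower bound requires identifying the limit of $\sqrt{h_j}\,\nabla v_j$.

A simpler approach to compactness is to linearize about a rotation adapted to the deformation. Jesenko and Schmidt [JS] did this for incompressible materials and loads that do no work on any rotation. Maor and Mora [MM] did it for compressible materials with $p=2$ and all equilibrated loads. They also identified the energy cost of the rotation and showed that it vanishes along minimizing sequences.

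Mainini and Percivale [MP2] then treated incompressible materials with $1<p\le2$, allowing equality in (L2). Their theorem is stated for the rotated displacements. The simplest earlier route to Theorem 1 that I know combines [MP2] with the analysis of rotations in [MM].

Rotating the frame does not help with the upper bound, which requires deformations of determinant exactly $1$. The constructions in [MP1] and [JS] both rely on extending divergence-free fields beyond $\Omega$. In [MP1] one applies the theorem of Kato, Mitrea, Ponce and Taylor [KMPT], which places a singular field in each cavity of $\Omega$. One then mollifies, estimates the flow by Gronwall's lemma, and couples the mollification scale to $h$.

The present proof makes three simplifications.

1. **Divergence-free extension is eliminated.** We take an ordinary smooth approximation and remove its divergence only near $\overline\Omega$, using one cutoff and one Newtonian potential (Lemma 2). The topology of $\Omega$ plays no role.
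2. **No recovery sequence for a general field is built.** We bound the number $\limsup m_h$ using one fixed smooth field at a time. Smoothness of its flow and Liouville's formula suffice.
3. **One chain of inequalities finishes the proof.** The chain (11) gives at once the existence of a linear minimizer, convergence of the energies, and the estimate needed to return to the unrotated strains. We need no Korn inequality, ellipticity estimate or direct method for $\mathcal E$. We also need no limit of rescaled rotations and no lower-bound theorem for $\mathcal F$.

Several ideas are borrowed. The rotating frame and its energy cost come from [JS, MM, MP2]. The use of flows comes from [MP0, JS], and the truncation of large gradients from [DNP, FJM]. The density statement in Lemma 2 is known, since it follows from [KMPT]. Its proof here is a localized form of the classical Helmholtz projection.

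Sections 3 and 4 contain the whole proof. Section 5 is not needed for Theorem 1. It upgrades weak convergence to strong convergence and also recovers the incompressible convergence theorem of [MP2].

## 3. Preliminaries

Constants $c,C>0$ depend only on $\Omega,p,W,L$. Norms are taken over $\Omega$ unless indicated.

**Geometric rigidity** ([FJM]; for this form see [ADD]). *For every $y\in W^{1,p}$ there is $R\in SO(3)$ such that*
$$
\int_\Omega\gamma(|\nabla y-R|)\,dx\le C\int_\Omega\gamma(d(\nabla y))\,dx. \tag{R}
$$
This is the estimate quoted, with $g_p$ in place of $\gamma$, in [MP1] and [MP2].

**Taylor expansion.** For a matrix field $A$ put
$$
J_h(A)=h^{-2}\int_\Omega W(x,I+hA)\,dx,\qquad q(A)=\int_\Omega Q(x,A)\,dx .
$$
The function $\widehat W(x,\cdot)$ attains its minimum $0$ at $I$. Hence (W3) gives $0\le Q(x,A)\le C|A|^2$ and
$$
\widehat W(x,I+A)=Q(x,A)+o(|A|^2)\qquad(A\to0),
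$$
uniformly in $x$. Since $W=\widehat W$ on matrices of determinant $1$, we obtain the following. If $A_j$ is bounded in $L^2$, $h_j\|A_j\|_\infty\to0$ and $\det(I+h_jA_j)=1$ a.e., then
$$
J_{h_j}(A_j)=q(A_j)+o(1). \tag{1}
$$

From $\widehat W(x,\exp(tK))=0$ we get $Q(x,K)=0$. As $Q\ge0$, the Cauchy–Schwarz inequality gives $Q(x,A)=Q(x,\operatorname{sym}A)$. Therefore
$$
\mathcal E(u)=q(\nabla u)-L(u)\quad\text{on }V:=\{u\in H^1:\operatorname{div}u=0\},
$$
and $\mathcal E=+\infty$ outside $V$.

**The load.** By (L1), $L$ vanishes on constants, so Poincaré's inequality gives
$$
|L(u)|\le C\|\nabla u\|_p. \tag{2}
$$
For $R\in SO(3)$ put $P(R)=-L((R-I)x)$. Then
$$
|\operatorname{sym}(R-I)|+|R-I|^2\le C\,P(R). \tag{3}
$$
Indeed, write $R=I+\sin\theta\,K+(1-\cos\theta)K^2$ with $|K|^2=2$. The left side of (3) equals $(\sqrt2+4)(1-\cos\theta)$. By (L1), $P(R)=-(1-\cos\theta)L(K^2x)$. By (L2), $-L(K^2x)$ has a positive minimum on the compact set $\{|K|^2=2\}$.

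**Lemma 2.** *Let $u\in V$ and $\varepsilon>0$. There is $w\in C^\infty(\mathbb R^3;\mathbb R^3)$ with $\operatorname{div}w=0$ near $\overline\Omega$ and $\|\nabla w-\nabla u\|_2<3\varepsilon$.*

*Proof.* Since $\Omega$ is Lipschitz, there is $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\|\nabla\psi-\nabla u\|_2<\varepsilon$. Then $\|\operatorname{div}\psi\|_2<\sqrt3\,\varepsilon$. As $|\partial\Omega|=0$, there is an open set $U\supset\overline\Omega$ with $\|\operatorname{div}\psi\|_{L^2(U)}<2\varepsilon$.

Choose $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $\overline\Omega$. Let $\phi$ be the Newtonian potential solving $\Delta\phi=\chi\operatorname{div}\psi$ in $\mathbb R^3$. It is smooth, with $\nabla\phi=O(|x|^{-2})$ and $\nabla^2\phi=O(|x|^{-3})$ at infinity. Two integrations by parts give
$$
\|\nabla^2\phi\|_{L^2(\mathbb R^3)}=\|\Delta\phi\|_{L^2(\mathbb R^3)}<2\varepsilon .
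$$
Take $w=\psi-\nabla\phi$, whose divergence is $(1-\chi)\operatorname{div}\psi$. ∎

The field $w$ may have sources away from $\overline\Omega$. This is why cavities need no separate treatment, even when $u$ has nonzero flux through their boundaries.

## 4. Proof of Theorem 1

**Step 1: upper bound.** Fix a smooth field $w$ on $\mathbb R^3$ with $\operatorname{div}w=0$ near $\overline\Omega$. Its local flow $\Phi_t(x)$ is smooth in $(t,x)$. For a short time, trajectories starting in $\overline\Omega$ stay where $\operatorname{div}w=0$. Liouville's formula
$$
\partial_t\det\nabla\Phi_t=(\operatorname{div}w)(\Phi_t)\,\det\nabla\Phi_t
$$
then gives $\det\nabla\Phi_h=1$ on $\Omega$ for small $h$.

Thus $w_h=(\Phi_h-\mathrm{id})/h$ satisfies $\det(I+h\nabla w_h)=1$. By smoothness of the flow, $w_h\to w$ in $C^1(\overline\Omega)$. Now (1) gives $m_h\le\mathcal F_h(w_h)\to\mathcal E(w)$.

By Lemma 2 and (2), the infimum of $\mathcal E(w)$ over these fields $w$ equals $\inf\mathcal E$. Hence
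$$
\limsup_{h\to0}m_h\le\inf\mathcal E. \tag{4}
$$

**Step 2: coercivity.** Given $v\in W^{1,p}$ and $h\in(0,1)$, let $R$ be the rotation supplied by (R) for $y=x+hv$. Define $u$ by $y=R(x+hu)$, that is,
$$
v=Ru+h^{-1}(R-I)x. \tag{5}
$$
By frame indifference,
$$
\mathcal F_h(v)=J_h(\nabla u)-L(Ru)+h^{-1}P(R). \tag{6}
$$
We have $|\nabla y-R|=h|\nabla u|$ and $t^p-1\le\gamma(t)\le h^{-2}\gamma(ht)$. So (R) and (W4) give
$$
\|\nabla u\|_p^p-|\Omega|\le h^{-2}\int_\Omega\gamma(h|\nabla u|)\,dx\le C J_h(\nabla u). \tag{7}
$$
Since $p>1$, (2) and (7) imply
$$
|L(Ru)|\le C\big(1+J_h(\nabla u)\big)^{1/p}\le\tfrac12J_h(\nabla u)+C.
$$
Therefore
$$
\mathcal F_h(v)\ge\tfrac12J_h(\nabla u)+h^{-1}P(R)-C. \tag{8}
$$
As $P\ge0$ by (3), this shows that $-C\le m_h\le\mathcal F_h(0)=0$.

Now let $v_j$ be as in the theorem, with corresponding $R_j$ and $u_j$. Discarding finitely many terms, we have $\mathcal F_{h_j}(v_j)\le1$. Adding a constant to $v_j$ changes neither its energy nor its gradient, so we may assume $\int_\Omega u_j=0$.

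By (8), both $J_{h_j}(\nabla u_j)$ and $h_j^{-1}P(R_j)$ are bounded. By (3), (7) and Poincaré's inequality, there are a subsequence and a limit, from now on denoted by $u$, such that
$$
R_j\to I,\qquad u_j\rightharpoonup u\ \text{ in }W^{1,p},\qquad L(R_ju_j)\to L(u). \tag{9}
$$

**Step 3: lower bound.** Put
$$
G_j=\{|\nabla u_j|\le h_j^{-1/4}\},\qquad A_j=\mathbf 1_{G_j}\nabla u_j .
$$
On $G_j$ we have $h_j^{-2}\gamma(h_j|\nabla u_j|)=|\nabla u_j|^2$, so $A_j$ is bounded in $L^2$ by (7). Also
$$
\|\nabla u_j-A_j\|_1\le h_j^{(p-1)/4}\|\nabla u_j\|_p^p\to0 .
$$
Hence $\nabla u\in L^2$ and $A_j\rightharpoonup\nabla u$ in $L^2$. The embeddings $W^{1,1}\subset L^{3/2}$ and $W^{1,3/2}\subset L^2$ then give $u\in H^1$.

We have $\det(I+h_jA_j)=1$ a.e. This holds on $G_j$ because the energy is finite, and elsewhere because $A_j=0$. Expanding the determinant gives
$$
|\operatorname{tr}A_j|\le C\big(h_j|A_j|^2+h_j^2|A_j|^3\big)\le Ch_j^{1/2}.
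$$
So $\operatorname{div}u=0$, and $u\in V$.

Since $W\ge0$ and $W(x,I)=0$, we have $J_{h_j}(\nabla u_j)\ge J_{h_j}(A_j)$. The functional $q$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. By (1),
$$
\liminf_jJ_{h_j}(\nabla u_j)\ge\liminf_j q(A_j)\ge q(\nabla u).
$$
Inserting this and (9) into (6), we obtain
$$
\mathcal F_{h_j}(v_j)\ge\mathcal E(u)+h_j^{-1}P(R_j)-o(1). \tag{10}
$$

**Step 4: conclusion.** By (10) and (4),
$$
\mathcal E(u)+\limsup_j\frac{P(R_j)}{h_j}\le\limsup_j\mathcal F_{h_j}(v_j)=\limsup_jm_{h_j}\le\inf\mathcal E\le\mathcal E(u). \tag{11}
$$
Here $\mathcal E(u)$ is finite and $P\ge0$. So $u$ minimizes $\mathcal E$ and $P(R_j)/h_j\to0$. By (10) and (11), $\mathcal F_{h_j}(v_j)$ and $m_{h_j}$ both converge to $\mathcal E(u)$.

By (3), $h_j^{-1}\operatorname{sym}(R_j-I)\to0$. Hence (5) and (9) give
$$
e(v_j)=\operatorname{sym}(R_j\nabla u_j)+h_j^{-1}\operatorname{sym}(R_j-I)\rightharpoonup e(u)\quad\text{in }L^p. \tag{12}
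$$

Finally, put $z_K(x)=\frac12K^2x$. Then $e(z_K)=\frac12K^2$, so
$$
\mathcal F(v)=\inf_K\big[\mathcal E(v-z_K)-L(z_K)\big].
$$
Since $L(z_K)\le0$ and $K=0$ is allowed, we get $\mathcal E(u)\le\mathcal F(v)\le\mathcal E(v)$ for every $v\in W^{1,p}$. Thus $\min\mathcal F=\mathcal F(u)=\mathcal E(u)$. The theorem holds with $v_*=u$. ∎

## 5. Two complements

### Strong convergence

For compressible materials, strong convergence is proved in [ADD] for Dirichlet problems. For pure traction problems with $p=2$, it is proved in $W^{1,r}$, $r<2$, in [MM, Theorem 5.3]. In our setting, a second use of (R) gives it at the full exponent $p$.

**Proposition 3.** *In Theorem 1, the whole sequence $e(v_j)$ converges to $e(v_*)$ strongly in $L^p$.*

*Proof.* For symmetric trace-free $S$, applying (W4) to $\exp(tS)$ and letting $t\to0$ gives $Q(x,S)\ge c|S|^2$. Hence, for every matrix $X$,
$$
|\operatorname{sym}X|^2\le C\big(Q(x,X)+(\operatorname{tr}X)^2\big). \tag{13}
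$$
By the parallelogram identity, two minimizers $u,u'$ of $\mathcal E$ satisfy $q(\nabla u-\nabla u')=0$. By (13) they have the same strain. It therefore suffices to prove strong convergence along the subsequence of Section 4.

Put $B_j=\nabla u_j-A_j$. By (6) and Step 4, $J_{h_j}(\nabla u_j)\to q(\nabla u)$. On the other hand, (1) gives
$$
J_{h_j}(\nabla u_j)=J_{h_j}(A_j)+J_{h_j}(B_j)=q(A_j)+J_{h_j}(B_j)+o(1).
$$
Since $\liminf q(A_j)\ge q(\nabla u)$, we get $J_{h_j}(B_j)\to0$ and $q(A_j)\to q(\nabla u)$. Weak convergence of $A_j$ then gives $q(A_j-\nabla u)\to0$. By (13) and the trace bound in Step 3, $\operatorname{sym}(A_j-\nabla u)\to0$ in $L^2$.

The function $d$ is $1$-Lipschitz. Comparison with the rotation $\exp(\operatorname{skew}X)$ shows that $d(I+X)\le|\operatorname{sym}X|+|X|^2$. Let $A_j'=\mathbf 1_{\{|\nabla u|\le h_j^{-1/4}\}}\nabla u$, so that $A_j'\to\nabla u$ in $L^2$. Considering $G_j$ and its complement separately, we find
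$$
d\big(I+h_j(\nabla u_j-\nabla u)\big)\le d(I+h_jB_j)+h_jr_j,
$$
where
$$
r_j=|\operatorname{sym}(A_j-A_j')|+4h_j^{1/2}+|A_j'-\nabla u|+\mathbf 1_{\Omega\setminus G_j}|\nabla u| .
$$
By Chebyshev's inequality $|\Omega\setminus G_j|\to0$, so $r_j\to0$ in $L^2$.

Apply (R) to $x+h_j(u_j-u)$, and write the resulting rotation as $I+h_jM_j$. Using $\gamma(t)\le h^{-2}\gamma(ht)$, $\gamma(s+t)\le4\gamma(s)+4t^2$ and (W4), we obtain
$$
\int_\Omega\gamma(|\nabla u_j-\nabla u-M_j|)\,dx\le C\big(J_{h_j}(B_j)+\|r_j\|_2^2\big)\to0 .
$$
Hence $\nabla u_j-\nabla u-M_j\to0$ in $L^p$. Since $\nabla u_j\rightharpoonup\nabla u$, the constant matrices $M_j$ tend to $0$. So $\nabla u_j\to\nabla u$ in $L^p$, and the convergence in (12) is strong. ∎

### Non-strict compatibility

The same proof gives the incompressible convergence theorem of [MP2]. Assume only that $L$ vanishes on constants and that $P\ge0$ on $SO(3)$. Put
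$$
\mathcal S=\{R:P(R)=0\},\qquad \mathcal G(u)=q(\nabla u)-\max_{R\in\mathcal S}L(Ru)\quad(u\in V).
$$
Using the deformations $R\Phi_h$ with $R\in\mathcal S$ in Step 1 gives $\limsup m_h\le\inf_V\mathcal G$. Estimate (8) is unchanged and now gives $R_j\to R_*\in\mathcal S$ along a subsequence. Step 3 gives
$$
\liminf_j\mathcal F_{h_j}(v_j)\ge q(\nabla u)-L(R_*u)\ge\mathcal G(u).
$$
Thus the rotated displacements $u_j$ converge weakly in $W^{1,p}$, along a subsequence, to a minimizer of $\mathcal G$, and $m_{h_j}\to\min_V\mathcal G$.

## References

Theorem numbers and descriptions of proofs refer to the arXiv versions where these are listed.

**[ADD]** V. Agostiniani, G. Dal Maso, A. DeSimone, *Linear elasticity obtained from finite elasticity by Γ-convergence under weak coerciveness conditions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 715–735.

**[DNP]** G. Dal Maso, M. Negri, D. Percivale, *Linearized elasticity as Γ-limit of finite elasticity*, Set-Valued Anal. 10 (2002), 165–183.

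**[FJM]** G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

**[JS]** M. Jesenko, B. Schmidt, *Geometric linearization of theories for incompressible elastic materials and applications*, arXiv:2004.11271.

**[KMPT]** T. Kato, M. Mitrea, G. Ponce, M. Taylor, *Extension and representation of divergence-free vector fields on bounded domains*, Math. Res. Lett. 7 (2000), 643–650.

**[MM]** C. Maor, M. G. Mora, *Reference configurations vs. optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces*, arXiv:2008.12023.

**[MP0]** E. Mainini, D. Percivale, *Linearization of elasticity models for incompressible materials*, arXiv:2004.09286.

**[MP1]** E. Mainini, D. Percivale, *Variational linearization of pure traction problems in incompressible elasticity*, Z. Angew. Math. Phys. 71 (2020); arXiv:2005.14697.

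**[MP2]** E. Mainini, D. Percivale, *Sharp conditions for the linearization of finite elasticity*, Calc. Var. Partial Differential Equations 60 (2021), article 164; arXiv:2012.10666.

**[MPT]** F. Maddalena, D. Percivale, F. Tomarelli, *The gap between linear elasticity and the variational limit of finite elasticity in pure traction problems*, Arch. Ration. Mech. Anal. 234 (2019), 1091–1120.
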